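# Geometric-Phase Vortices and Sharp Dynamical Transitions in Quantum Ising Chains at Arbitrary Disorder Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Pancharatnam geometric phase (PGP) and the Loschmidt amplitude are analyzed after a field quench in the quantum Ising chain (QIC) with bonds $0<J_-\le J_n\le J_+$. The ratio $J_+/J_-$ is unrestricted. We show that, at imaginary flux, the Bogoliubov matrix of a gapped inhomogeneous ferromagnet obeys the same norm bounds as that of the homogeneous chain built from its weakest bond. This gives a proof that dynamical quantum phase transitions (DQPTs) stay sharp at any disorder strength. For $h_0<J_-$ and $h_1$ above an explicit threshold, the rate function is locally an analytic function minus the modulus of an analytic function that changes sign. For larger $h_1$, each transition has exactly one PGP vortex and one linear cusp, whose slope jump obeys disorder-independent bounds. We also prove that a quench within one gapped phase never produces a DQPT, and that an integer winding number jumps for every $h_1>2J_+$ and every ferromagnetic initial field, including the Griffiths region. The extra transition reported earlier at weak disorder is shown to be absent on a ring.

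## I. INTRODUCTION

An evolving quantum state acquires a geometric phase in addition to its dynamical phase [1]. For noncyclic evolution this is the Pancharatnam geometric phase (PGP) [2]. After a quench it is obtained from the Loschmidt amplitude

$$\mathcal G(t)=\langle\psi_0|e^{-iH_1t}|\psi_0\rangle .\tag{1}$$

A dynamical quantum phase transition (DQPT) is a singularity of the rate function $\lambda(t)=-\lim_{N\to\infty}N^{-1}\ln|\mathcal G(t)|^2$, caused by complex-time (Fisher) zeros of $\mathcal G$ [3]. In homogeneous two-band chains, a change of topological phase enforces DQPTs [4]. Each comes with a vortex of $\phi^G_k=\arg\mathcal G_k-\phi^{dyn}_k$ and a jump of the integer $\nu_D=\frac1{2\pi}\int_0^\pi\partial_k\phi_k^G\,dk$ [5].

Cao, Yang, Hu and Yang [6] examined this picture in inhomogeneous quantum Ising chains (QICs). They found that $\nu_D$ is not quantized at period two, although PGP singularities still mark the DQPTs. At disorder strength $10^{-3}$ they reported the same correspondence, together with an additional disorder-induced transition (see also Ref. [7]). They asked for a new dynamical order parameter.

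Whether a cusp survives disorder in the thermodynamic limit is a delicate question. Mendl and Budich [8] gave numerical evidence that it does in a Kitaev chain, and left a proof open. In other disordered models the Fisher zeros spread over areas [9,10], or the critical exponent changes [11]. More recently, winding numbers of the Loschmidt matrix have been related to its boundary modes [12,13]. Reference [12] illustrates the stability of these modes under disorder that is not too strong.

Here we treat disorder of any strength. The main result, Theorem 3, proves that the DQPT is sharp for a strong-field quench from a gapped ferromagnet with arbitrarily disordered bonds. It also establishes the vortex–cusp correspondence in the thermodynamic limit. Our order parameter is the chiral winding number that appears for translation-invariant chains in Refs. [12,13], and complex flux is a standard tool [14,15]. The new ingredient is Lemma 1, a bound that is not perturbative in the disorder.

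Section II treats chains of arbitrary period, with proofs in Appendix A. Section III treats disordered chains, with proofs in Appendix B. Section IV gives the conclusions and the limits of the results.

## II. PERIODIC QUANTUM SPIN CHAINS

The Hamiltonian on a ring is

$$H=-\frac12\sum_{n=1}^N J_n\sigma^x_n\sigma^x_{n+1}-\frac h2\sum_{n=1}^N\sigma^z_n ,\qquad 0<J_-\le J_n\le J_+ .\tag{2}$$

The field is quenched from $h_0\ge0$ to $h_1\ge0$, and $|\psi_0\rangle$ is the even-parity ground state. We assume $h_0^N\ne\prod_nJ_n$. The $N$ bonds serve both as a finite sample and as the unit cell of a periodic chain, whose Bloch momentum $k$ is the flux through the sample.

Let $S$ be the cyclic shift, $Se_n=e_{n+1}$, and let $B=S\,\mathrm{diag}(J_n)$. With $\kappa=k/N$, define

$$D=h-e^{i\kappa}B,\qquad \tilde D=h-e^{-i\kappa}B^T,\qquad \mathcal H=\begin{pmatrix}0&D\\ \tilde D&0\end{pmatrix}.\tag{3}$$

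Subscripts 0 and 1 refer to $h_0$ and $h_1$. For real $\kappa$, let $u=D_0(D_0^\dagger D_0)^{-1/2}$ be the Bogoliubov matrix of the initial state. Put

$$K(z,\kappa)=\begin{pmatrix}0&1\end{pmatrix}e^{iz\mathcal H_1/2}\begin{pmatrix}u\\1\end{pmatrix}=\cos\frac{\Lambda z}2+i\sin\frac{\Lambda z}2\,W .\tag{4}$$

Here $D_1=u_1\Lambda$ is a polar decomposition, and $W=u_1^\dagger u$ is unitary. The determinant $F(z,k)=\det K$ is $2\pi$-periodic in $k$. The amplitudes of the ring and of the periodic chain are (Appendix A 1)

$$\mathcal G(t)=F(t,\pi),\qquad \mathcal G_k(t)=F(t,k)F(t,-k).\tag{5}$$

Equation (5) differs from the product over quasiparticle pairs used in Ref. [6]. By the Pauli principle, $\mathcal G$ has degree one in each quasiparticle phase factor. The pair product has higher degree whenever two of its pairs share a mode.

Define the chiral part of the PGP by $\varphi(t,k)=\arg F(t,k)-t\,\partial_s\arg F(s,k)|_{s=0}$. Then $\phi^G_k(t)=\varphi(t,k)+\varphi(t,-k)$. Thus $\nu_D$ integrates the even part of $\varphi$ along an open path, which need not give an integer. The odd part gives

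$$\nu(t)=\frac1{2\pi}\int_{-\pi}^{\pi}\partial_k\varphi(t,k)\,dk\in\mathbb Z .\tag{6}$$

This is the winding number of $F(t,\cdot)$. It is defined for any bond sequence, and can change only at a real zero of $F$, where the PGP is singular.

### A. Quench within one phase

**Theorem 1.** *Let $h_0,h_1<J_-$ or $h_0,h_1>J_+$. There is a $\delta>0$, depending only on $h_0,h_1,J_\pm$, such that $F(z,k)\neq0$ for all real $k$ and all $\operatorname{Im}z<\delta$. Hence the PGP has no vortex, and $\nu(t)=0$ at all times. For stationary ergodic bonds, $\lambda$ is real-analytic on the whole time axis.*

For two bands, the absence of DQPTs follows from the sign of the overlap of Bloch vectors (see, e.g., Ref. [16]). Theorem 1 holds for any number of bands. If some $J\in[J_-,J_+]$ lies strictly between $h_0$ and $h_1$, it fails already for the homogeneous chain with bond $J$.

### B. Quench across the critical point

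Let $h_1\notin[J_-,J_+]$. The spectrum of $\Lambda$ lies in $[\Omega-v,\Omega+v]$, where

$$(\Omega,v)=\begin{cases}(h_1,\;J_+),&h_1>J_+,\\[2pt] \big(\tfrac12(J_++J_-),\;\tfrac12(J_+-J_-)+h_1\big),&h_1<J_-.\end{cases}\tag{7}$$

Define the time windows

$$I_m=\left[\frac{(2m+1)\pi}{2(\Omega+v)},\ \frac{(2m+1)\pi}{2(\Omega-v)}\right],\qquad m=0,1,\dots\tag{8}$$

Let $\omega_i=1$ if $h_i^N<\prod_nJ_n$, and $\omega_i=0$ otherwise.

**Theorem 2.** *Suppose that $t\ge0$ lies outside all windows, with $j$ windows to its left. Then $\|K^{-1}\|$ is bounded uniformly in $N$, the sample and real $k$. Moreover, $\nu(t)=0$ for even $j$, and $\nu(t)=\omega_0-\omega_1$ for odd $j$.*

The absence of zeros between windows is a many-particle form of the exclusion criterion of Ref. [8]. For $h_1>2J_+$, the windows $I_0$ and $I_1$ are disjoint. Then $\nu$ changes from 0 to 1 across $I_0$ exactly when $h_0^N<\prod_nJ_n$, which is the equilibrium criterion for the ferromagnet [17]. Every such sample has a PGP singularity in $I_0$, however small its initial gap.

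## III. DISORDERED QUANTUM SPIN CHAINS

A jump of $\nu$ in finite samples does not imply a cusp at $N=\infty$, because many vortices could fill the window. To exclude this, we continue $u$ to complex $\kappa$.

**Lemma 1.** *Let $D=A-e^{i\kappa}B$ and $\tilde D=A-e^{-i\kappa}B^T$, with $A$ real diagonal and $B$ real invertible. Suppose that $\|Ay\|\le r\|By\|$ and $\|Ay\|\le r\|B^Ty\|$ for all $y$, with $0\le r<1$. Then the polar factor $u(\kappa)$ of $D$ continues analytically to $|\operatorname{Im}\kappa|<\ln(1/r)$. With $g=\operatorname{Im}\kappa$,*

$$\|u\|^2\le\beta(g),\qquad\|u^{-1}\|^2\le\beta(-g),\qquad \beta(g)=\max_\pm\frac{e^{-g}\pm r}{e^{g}\pm r}.\tag{9}$$

The lemma applies to Eq. (3) whenever $h_0\le rJ_-$, whatever the value of $J_+$. The homogeneous chain with $h_0=rJ$ attains the bounds. Since $\beta(g)<1$ for $g>0$, an arbitrarily small imaginary flux makes $u$ a strict contraction. In this sense $u$ has no backscattering, even when the quasiparticles are localized.

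### A. Sharp transitions

**Theorem 3.** *Let $0\le r<1$. Consider a quench of one of two types:*

*(i) $h_0\le rJ_-$ and $h_1>J_+$;*

*(ii) $J_+\le rh_0$ and $h_1<J_-$.*

*Assume that*

$$3\pi(2m+1)\,v<(1-r)(\Omega-v).\tag{10}$$

*(a) There are a complex neighborhood $U$ of $I_m$ and a constant $c>0$, both independent of $N$ and of the sample, such that for $z\in U$ and real $k$,*

$$F(z,k)=Z_N(z)\left[1-\frac{e^{\pm ik}}{\xi_N(z)}\right]\exp O(e^{-cN}).\tag{11}$$

*The upper sign refers to type (i). The functions $Z_N$ and $\xi_N$ are analytic and have no zeros. All Fisher zeros in $U$ therefore lie on the zero set of the harmonic function $\gamma_N=-N^{-1}\ln|\xi_N|$. On the real axis, $|\nu|=1$ where $\gamma_N>0$, and $\nu=0$ where $\gamma_N<0$.*

*(b) For stationary ergodic bonds, $\gamma_N$ converges almost surely to a nonrandom harmonic function $\gamma$, which changes sign in $I_m$. Near $I_m$,*

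$$\lambda(t)=\lambda_{\rm reg}(t)-|\gamma(t)| ,\tag{12}$$

*with $\lambda_{\rm reg}$ nonrandom and real-analytic. (At the finitely many zeros of $\gamma$, $\lambda$ is defined by continuity.) In particular, $\lambda$ is nonanalytic at every sign change of $\gamma$.*

*(c) For $0<\epsilon<1-r$ there is a $\delta(r,m,\epsilon)>0$ such that, if $v/\Omega<\delta$, every sample of every size satisfies*

$$1-r-\epsilon\le(-1)^m\gamma_N'(t)/\Omega\le1+r+\epsilon\qquad(t\in I_m).\tag{13}$$

*The window then contains exactly one vortex of $\varphi$. For ergodic bonds it contains exactly one singularity of $\lambda$, located at the limit of the vortex times. This is a linear cusp, at which $\lambda'$ drops by an amount between $2\Omega(1-r-\epsilon)$ and $2\Omega(1+r+\epsilon)$.*

For type (i), with $r=h_0/J_-$, condition (10) reads

$$h_1>J_+\left[1+\frac{3\pi(2m+1)}{1-h_0/J_-}\right].\tag{14}$$

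It does not restrict $J_+/J_-$, and the bond law may be continuous, discrete, correlated or quasiperiodic. For type (ii), condition (10) does limit $J_+/J_-$.

Between the windows $\lambda$ is analytic, by Theorem 2 and Appendix B 2. Under the hypothesis of (c) for $I_0,\dots,I_m$, there are thus exactly $m+1$ DQPTs up to the end of $I_m$. Each is marked by one vortex and one unit jump of $\nu$. Disorder neither rounds the cusps nor creates additional ones.

### B. Quench from the Griffiths region

Let $h_c=\exp\overline{\ln J}$ be the critical field. For $J_-<h_0<h_c$, rare regions can close the initial gap, and Lemma 1 does not apply. A weaker conclusion still holds, over a much larger range of fields.

**Theorem 4.** *Let the bonds be stationary and ergodic, with $h_0<h_c$ and $h_1>2J_+$. Almost surely, for every complex neighborhood $U$ of $I_0$ and any two real fluxes $k\neq k'$ (mod $2\pi$), there is a $c>0$ such that $F(z,k)F(z,k')$ has at least $cN$ zeros in $U$ for all large $N$.*

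Extensively many Fisher zeros therefore pinch the real axis, for initial fields arbitrarily close to $h_c$. In particular, this holds for periodic and antiperiodic fermion boundary conditions taken together. The theorem does not decide between these two, and it does not assert a cusp.

### C. The weak-disorder example

Reference [6] takes $|J_n-1|\le5\times10^{-4}$ and quenches between the fields $1/2$ and $3/2$. It reports extra DQPTs at $t\approx3.14$ and $t\approx3.13$ for the two directions. In Appendix B 5 we prove, for both directions, that

$$\|K(t,\kappa)^{-1}\|<70\qquad(3\le t\le3.3),\tag{15}$$

for every sample, size and real flux. On a ring there is thus no vortex and no DQPT in this interval. Open chains can have a different rate function [12,18] and are not considered here.

## IV. CONCLUSION

Sharp DQPTs in the QIC do not require weak disorder. For a gapped ferromagnet quenched to a sufficiently strong field, each transition consists of one PGP vortex, one jump of the integer $\nu$ and one linear cusp. The reason is the bound (9), which keeps the relevant zero of $F$ isolated in the complex flux plane, uniformly in the sample. Quenches within one gapped phase have no transition at all.

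The constant in Eq. (14) is not optimal. We have not determined the form of the singularity for Griffiths initial states, for $h_1$ close to the bond values, or at times beyond the range of Eq. (10).

## APPENDIX A: PERIODIC QIC

### 1. Diagonalization and Loschmidt amplitude

Following Ref. [19], put $a_n=(\prod_{l<n}\sigma^z_l)\sigma_n^x$ and $b_n=(\prod_{l<n}\sigma^z_l)\sigma_n^y$. In the even sector, $H=\frac i2\sum_{l,n}a_lD_{ln}b_n$, where $D$ is the real matrix $h-B$ with the sign of $J_N$ reversed. This is gauge equivalent to flux $k=\pi$. In general,

$$\det D=h^N-e^{ik}\prod_nJ_n .\tag{A1}$$

The fermionic vacuum has parity $\operatorname{sgn}\det D_0=+1$, so it is $|\psi_0\rangle$. Its contractions are $\langle-ia_lb_n\rangle=u_{ln}$ and $\langle a_la_n\rangle=\langle b_lb_n\rangle=\delta_{ln}$.

Write $D_1=O_a\,\mathrm{diag}(\Lambda_j)\,O_b^T$ with $O_a,O_b$ orthogonal. The commuting involutions $\tau_j=-i(O_a^Ta)_j(O_b^Tb)_j$ give

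$$e^{-iH_1t}=\prod_j\Big(\cos\frac{\Lambda_jt}2+i\tau_j\sin\frac{\Lambda_jt}2\Big).$$

By Wick's theorem, $\langle\prod_{j\in X}\tau_j\rangle$ is the principal minor of $O_a^TuO_b$ on the set $X$. Summing over $X$ and conjugating by $O_b$ gives $\mathcal G=\det K$. For a periodic chain, the same calculation in the sector of momenta $\pm k$ gives the second part of Eq. (5).

### 2. Proof of Theorem 1

Let $\Delta_i=\operatorname{dist}(h_i,[J_-,J_+])$. The matrix $\bar{\mathcal H}$ at the mean field has gap at least $(\Delta_0+\Delta_1)/2$, and $|h_1-h_0|=|\Delta_1-\Delta_0|$. Hence

$$\{\mathcal H_0,\mathcal H_1\}=2\bar{\mathcal H}^2-\tfrac12(h_1-h_0)^2\ge2\Delta_0\Delta_1 .$$

We use a subspace-rotation argument of Davis–Kahan type [20]. Let $X,Y$ be Hermitian, with $X$ invertible and $\{X,Y\}\ge2a>0$. Compress this inequality to the positive subspace of $X$, and test it on an eigenvector of the compressed $Y$. The eigenvalue must be at least $a/\|X\|$. On the negative subspace it is at most $-a/\|X\|$. Therefore $\{\operatorname{sgn}X,Y\}\ge2a/\|X\|$.

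Apply this twice. The lower block of $\{\operatorname{sgn}\mathcal H_0,\operatorname{sgn}\mathcal H_1\}$ is $W+W^\dagger$, so

$$\tfrac12(W+W^\dagger)\ge\frac{\Delta_0\Delta_1}{(h_0+J_+)(h_1+J_+)}>0 .$$

Thus $Q=(1-W)(1+W)^{-1}$ satisfies $\|Q\|\le q_0<1$ uniformly, and

$$K=\tfrac12e^{i\Lambda z/2}\,(1+e^{-i\Lambda z}Q)\,(1+W).$$

This is invertible for $\operatorname{Im}z<\ln(1/q_0)/(h_1+J_+)$, uniformly on compact sets. Analyticity of $\lambda$ follows from Appendix B 2. ∎

### 3. Proof of Theorem 2

For the stated times, $(-1)^j\cos\Lambda t$ is positive, with a uniform lower bound.

For even $j$, the matrix $T=\tan(\Lambda t/2)$ satisfies $\|T\|<1$, and $K=\cos(\Lambda t/2)(1+iTW)$. The last factor deforms to 1 through invertible matrices. The cosine has a real nonzero determinant, so $\nu=0$.

For odd $j$, the matrix $T'=\cot(\Lambda t/2)$ satisfies $\|T'\|<1$, and $K=\sin(\Lambda t/2)(i+T'W^{-1})W$. Hence $\nu$ is the winding number of $\det W$, which is $\omega_0-\omega_1$ by Eq. (A1).

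In both cases a Neumann series bounds $K^{-1}$. ∎

## APPENDIX B: DISORDERED QIC

### 1. Proof of Lemma 1

Let $(x,y)$ solve $\dot x=-Dy$, $\dot y=-\tilde Dx$, and put $q=\mu\|y\|^2-\|x\|^2$ with $\mu>0$. Differentiating twice gives

$$\tfrac12\ddot q=\operatorname{Re}\langle(\mu\tilde D^\dagger-D)y,Dy\rangle+\operatorname{Re}\langle(\mu\tilde D-D^\dagger)x,\tilde Dx\rangle .\tag{B1}$$

Suppose that both quadratic forms on the right are positive definite. Then $q$ is strictly convex along every nonzero solution. A purely imaginary eigenvalue of $\mathcal H$ would give a solution with constant $q$, so there is none. The spectrum of $\mathcal H$ is symmetric under $E\to-E$. Its spectral subspace for $\operatorname{Re}E>0$ therefore has dimension $N$, and it depends analytically on $\kappa$.

Solutions starting in this subspace decay. A strictly convex function that tends to zero at $+\infty$ is positive, so $q(0)>0$. The subspace is thus a graph $x=uy$, with $u$ analytic and $\|u\|^2\le\mu$. For real $\kappa$, this $u$ is the polar factor of $D$.

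It remains to check positivity for $\mu>\beta(g)$. This condition is equivalent to

$$\alpha:=\mu e^g-e^{-g}>r|\mu-1| .$$

Let $B_r=e^{i\operatorname{Re}\kappa}B$, so that $D=A-e^{-g}B_r$ and $\tilde D^\dagger=A-e^gB_r$. Each term of Eq. (B1) has the form

$$\operatorname{Re}\langle\alpha\chi-(\mu-1)\psi,\;e^{\mp g}\chi-\psi\rangle ,$$

with $(\chi,\psi)=(B_ry,Ay)$ or $(B_r^\dagger x,Ax)$. In both cases $\|\psi\|\le r\|\chi\|$. The expression is affine in $\operatorname{Re}\langle\chi,\psi\rangle$, so it is at least

$$\min_{s=\pm1}\big(\alpha\|\chi\|-s(\mu-1)\|\psi\|\big)\big(e^{\mp g}\|\chi\|-s\|\psi\|\big).$$

Both factors are positive for $\chi\ne0$, because $\alpha>r|\mu-1|$ and $e^{-|g|}>r$. Letting $\mu\downarrow\beta(g)$ gives the first bound in Eq. (9). The identity $u(\bar\kappa)^\dagger u(\kappa)=1$ continues from the real axis and gives the second. ∎

### 2. Two auxiliary facts

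**Annulus estimate.** Let $R(\xi)$ be analytic and zero-free, with winding number zero, on $e^{-a}\le|\xi|\le e^a$. Suppose that $|\ln|R||\le L$ on the boundary. Then, for $a$ bounded away from zero,

$$\ln R(\xi)=\ell_0+O(Le^{-a})\qquad(|\xi|=1),\tag{B2}$$

and $\operatorname{Re}\ell_0$ is the mean of $\ln|R|$ on either boundary circle.

To see this, write $\ln R=\sum_j\ell_j\xi^j$. For $j\geq1$, the Fourier coefficients of $\ln|R|$ on the two circles give $|\ell_je^{\pm ja}+\bar\ell_{-j}e^{\mp ja}|\le2L$. Hence $\ell_{\pm j}=O(Le^{-ja})$.

**Thermodynamic limit.** Let the bonds be stationary and ergodic, with $h_0\notin[J_-,J_+]$. Suppose that $K^{-1}$ is uniformly bounded at $k=\pi$, for $z$ in a disc. Then $N^{-1}\ln|\mathcal G(z)|$ converges there almost surely to a nonrandom harmonic function.

Indeed, $\ln|\mathcal G|=\frac12\operatorname{Tr}\ln K^\dagger K$. The spectra of $\mathcal H_0$ and $K^\dagger K$ stay in fixed compact sets that exclude zero. The sign function, the exponential and the logarithm can therefore be approximated by polynomials, uniformly in $N$ and the sample. The normalized trace of any fixed word in $B$ and $B^T$ converges by Birkhoff's theorem. Finally, the limit of uniformly bounded harmonic functions is harmonic.

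### 3. Proof of Theorem 3

*Reduction to type (i).* Conjugate $\mathcal H$ by $\operatorname{diag}(-e^{-i\kappa}S^T,1)$. This leaves $K$ unchanged and replaces $D$ by $\operatorname{diag}(J_n)-e^{-i\kappa}hS^T$. For type (ii), Lemma 1 applies to this matrix with $\kappa\to-\kappa$. In both types we then have

$$\mathcal H_1=\Omega\Sigma+\mathcal V,\qquad\Sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\|\mathcal V\|\le ve^{|\operatorname{Im}\kappa|},$$

and $\det u$ has winding number one. The rest of the argument is the same for both, and we use the notation of type (i).

*Step 1: invertibility on two lines.* Fix $g$ by $e^{-g}=p=(1+2r)/3$, so that $r<p<1$. Put $\rho^2=\beta(g)$. Since $1+2rp+p^2=1-p+4p^2\le4p$ for $p\in[\frac14,1]$,

$$\frac\pi4-\arctan\rho=\frac12\arcsin\frac{1-p^2}{1+2rp+p^2}\ge\frac{1-p^2}{8p}=\frac{(1-r)(1+e^g)}{12}.$$

Let $\theta=\Omega t/2$ and $\theta_m=(2m+1)\pi/4$. For $t\in I_m$ we have $|\theta-\theta_m|\le vt/2$, and Eq. (10) gives $vt/2<(1-r)/12$. Therefore

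$$\frac\pi4+|\theta-\theta_m|+\arctan\rho+\frac{vt}2e^g<\frac\pi2 .\tag{B3}$$

For a nonzero vector $(x,y)$, call $\arctan(\|x\|/\|y\|)$ its inclination. It is 1-Lipschitz in the spherical distance between normalized vectors. We track it in three steps.

- By Lemma 1, the vector $\Psi=(uy,y)$ is within distance $\arctan\rho$ of a vector $(0,e)$ when $\operatorname{Im}\kappa=g$. It is within that distance of a vector $(e,0)$ when $\operatorname{Im}\kappa=-g$.
- The unitary $e^{i\theta\Sigma}$ maps either reference vector to one with inclination at most $\pi/4+|\theta-\theta_m|$.
- In the interaction picture, the normalized vector moves with speed at most $\|\mathcal V\|/2$. Replacing $e^{i\theta\Sigma}$ by $e^{it\mathcal H_1/2}$ thus adds a distance of at most $vte^g/2$.

By Eq. (B3), the inclination of $e^{it\mathcal H_1/2}\Psi$ stays uniformly below $\pi/2$. Its lower component is $Ky$, and its norm is at least $e^{-t\|\mathcal V\|/2}\|y\|$. Hence $K^{-1}$ is uniformly bounded on both lines $\operatorname{Im}\kappa=\pm g$.

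The derivatives of $K$ are uniformly bounded, by Lemma 1 and Cauchy's estimate. The bound on $K^{-1}$ therefore extends to $z$ in a fixed rectangle $U\supset I_m$ and to $g'\le|\operatorname{Im}\kappa|\le g$, for some fixed $g'<g$.

*Step 2: exactly one zero.* By gauge covariance, $F$ is an analytic function of $\xi=e^{iN\kappa}$ on the annulus $e^{-Ng}\le|\xi|\le e^{Ng}$.

On the inner circle, scale $\mathcal V$ and $u$ to zero. The estimate of Step 1 holds throughout, and $K$ deforms to $\cos\theta$. So $F$ has winding number 0 there.

On the outer circle, scale $\mathcal V$ and $u^{-1}$ to zero in

$$Ku^{-1}=\begin{pmatrix}0&1\end{pmatrix}e^{it\mathcal H_1/2}\begin{pmatrix}1\\u^{-1}\end{pmatrix}.$$

This deforms to $i\sin\theta$. So $F$ has the winding number of $\det u$, which is 1.

By continuity these winding numbers hold for all $z\in U$. The argument principle shows that $F$ has exactly one zero $\xi_N(z)$ in the annulus. It is simple, hence analytic in $z$, and $|\gamma_N|<g'$.

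The function $R=F/(1-\xi/\xi_N)$ is zero-free, has winding number zero, and satisfies $|\ln|R||=O(N)$ on the boundary. Equation (B2) gives Eq. (11), with $Z_N=e^{\ell_0}$. The winding number of $F$ on $|\xi|=1$ is 1 if $|\xi_N|<1$ and 0 if $|\xi_N|>1$. This proves (a).

*Step 3: the limit.* The functions $\gamma_N$ and $f_N=N^{-1}\ln|Z_N|$ are harmonic and uniformly bounded on $U$. By Eq. (10), $I_m$ is disjoint from the neighboring windows. Theorem 2 then supplies two small discs in $U$, centered on the real axis on either side of $I_m$. On them $K^{-1}$ is uniformly bounded for real $\kappa$, and hence for small $|\operatorname{Im}\kappa|$. It follows that $\gamma_N\le-c'$ on one disc and $\gamma_N\ge c'$ on the other, with a fixed $c'>0$.

By Eq. (11), $N^{-1}\ln|\mathcal G|$ equals $f_N+o(1)$ on the first disc and $f_N+\gamma_N+o(1)$ on the second. Both converge, by Appendix B 2. Uniformly bounded harmonic functions that converge on a disc converge throughout the connected domain $U$. Thus $f_N\to f$ and $\gamma_N\to\gamma$, with nonrandom limits.

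Wherever $\gamma\neq0$, Eq. (11) gives $\lambda=-2f-2\max(0,\gamma)$. This is Eq. (12) with $\lambda_{\rm reg}=-2f-\gamma$. The real-analytic function $\gamma$ changes sign between the two discs, and $|\gamma|$ is nonanalytic at a sign change. This proves (b).

*Step 4: transversality.* Suppose that Eq. (13) fails along a sequence of samples, of any sizes, with $v/\Omega\to0$. In the variable $\theta=\Omega z/2$,

$$K=\cos\theta+i\sin\theta\,u+o(1)$$

in norm, uniformly for bounded $\theta$ and $|\operatorname{Im}\kappa|\le g$. Step 2 therefore applies on a fixed disc around $\theta_m$ on whose closure $\rho<|\tan\theta|<1/\rho$. A subsequence of the $\gamma_N$ converges there, with derivatives, to a harmonic function $\gamma_\infty$.

At the zero of $F$ we have $\operatorname{Im}\kappa=\gamma_N$. A null vector of $K$ gives $|\cot\theta|\le\|u\|+o(1)$ and $|\tan\theta|\le\|u^{-1}\|+o(1)$. By Lemma 1,

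$$-\tfrac12\ln\beta(\gamma_\infty)\le\ln|\tan\theta|\le\tfrac12\ln\beta(-\gamma_\infty).\tag{B4}$$

Since $\beta(s)<1$ for $s>0$, this forces $\gamma_\infty(\theta_m)=0$. For small $s>0$,

$$-\tfrac12\ln\beta(s)=\frac s{1+r}+O(s^2),\qquad \tfrac12\ln\beta(-s)=\frac s{1-r}+O(s^2).$$

Also $\partial_\theta\ln|\tan\theta|=2(-1)^m$ at $\theta_m$. Equation (B4) thus gives

$$1-r\le\tfrac12(-1)^m\partial_\theta\gamma_\infty(\theta_m)\le1+r .$$

In the variable $\theta$ the window shrinks to $\theta_m$, and $\partial_t=\frac12\Omega\,\partial_\theta$. This contradicts the assumed failure of Eq. (13).

Hence $\gamma_N$ is strictly monotone on $I_m$, and by Theorem 2 it vanishes there exactly once. By Eq. (11), $F$ has one nondegenerate real zero in the window. Equation (13) passes to $\gamma$, so the vortex times converge to the unique zero $t_c$ of $\gamma$. By Eq. (12), $\lambda'$ drops there by $2|\gamma'(t_c)|$. ∎

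### 4. Proof of Theorem 4

The idea is to place the flux only on bonds that are far from the rare regions.

*Step 1: good bonds.* Fix $0<a<\ln(h_c/h_0)$. Call bond $n$ good if, for both signs and with indices taken modulo $N$,

$$\frac{h_0^d}{J_nJ_{n\pm1}\cdots J_{n\pm d}}\le Me^{-ad}\qquad(0\le d<N).$$

For large $M$, Birkhoff's theorem shows that a positive fraction of the sites of the infinite sequence satisfy this for all $d\ge0$. Take such a site in the middle third of the ring. Arcs with $d<N/3$ do not cross the seam. Along longer arcs, the sum of $\ln J$ is $d\ln h_c+o(N)$, uniformly. Thus the number $N_g$ of good bonds is at least a fixed positive multiple of $N$, for large $N$.

*Step 2: continuation of $u$.* Put the twist $e^{\pm i\kappa}$ on the good bonds only, with $k=N_g\kappa$. By gauge invariance, $F$ is unchanged for real $k$. Let $D_r=h_0-B_r$ be the matrix $D_0$ at $\operatorname{Re}\kappa$. Then

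$$D_r^{-1}=-(1-h_0^NB_r^{-N})^{-1}\sum_{d=0}^{N-1}h_0^dB_r^{-d-1},$$

where the prefactor is a scalar of modulus at most 2 for large $N$.

Let $X$ have entries of modulus at most 1, supported on the positions $(n+1,n)$ with $n$ good. The matrices $h_0^dXB_r^{-d-1}$ and $h_0^dB_r^{-d-1}X$ are weighted shifts of norm at most $Me^{-ad}$. Hence $XD_r^{-1}$ and $D_r^{-1}X$ are uniformly bounded.

With $g=\operatorname{Im}\kappa$, both $D_0-D_r$ and $\tilde D_0^\dagger-D_r$ are $O(|g|)$ multiples of such matrices $X$. For $1\le\mu\le2$ and small $|g|$, the right side of Eq. (B1) is therefore at least

$$(\mu-1-C|g|)\big(\|D_ry\|^2+\|D_r^\dagger x\|^2\big).$$

The argument of Appendix B 1 shows that $u$ is analytic in a strip independent of $N$, with $\|u^{\pm1}\|^2\le1+C|g|$.

*Step 3: both sides of the window.* We may take $U$ connected. In the strip, $\mathcal H_1$ differs from its value at $\operatorname{Re}\kappa$ by $O(|g|)$. The Neumann series of Appendix A 3 therefore bound $K^{-1}$ uniformly in a narrower strip, for $z$ in small discs $U_0,U_1\subset U$ to the left and right of $I_0$. The winding number is $j$ on $U_j$. Applying Eq. (B2) to $\xi^{-j}F$, with $\xi=e^{ik}$, gives

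$$F(z,k)=e^{ijk}Z^{(j)}_N(z)\,[1+O(e^{-c'N})],\qquad \ln|Z_N^{(j)}|=O(N)\qquad(z\in U_j).\tag{B5}$$

*Step 4: counting zeros.* Suppose that the number of zeros in $U$ is $o(N)$ along a subsequence. Consider $N^{-1}$ times the logarithm of the modulus of each of

$$F(z,k),\qquad F(z,k'),\qquad F(z,k)-F(z,k').$$

These functions are subharmonic and locally uniformly bounded above. By Eq. (B5) they are bounded on $U_1$. On a connected domain, such a sequence has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function (Ref. [21], Theorem 4.1.9). Call the limits $P$, $P'$ and $P''$.

The assumption on the zeros makes $P$ and $P'$ harmonic. They agree on $U_0$, so $P=P'$ on $U$, and consequently $P''\le P$. By Eq. (B5), $P''=P$ on $U_1$, while $P''\le P-c'$ on $U_0$. This contradicts the maximum principle for $P''-P$. ∎

### 5. Proof of Eq. (15)

For $J_n=1$, the matrix $K$ is normal. Its eigenvalues are $f=\cos(\Lambda t/2)+ie^{i\vartheta}\sin(\Lambda t/2)$, labeled by a momentum with cosine $x$. Let $\Lambda_{1/2}^2=\frac54-x$ and $\Lambda_{3/2}^2=\frac{13}4-3x$. Then $\Lambda=\Lambda_{h_1}$, and

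$$\cos\vartheta=\frac{7/4-2x}{\Lambda_{1/2}\Lambda_{3/2}},\qquad|f|^2=1-\sin\Lambda t\,\sin\vartheta\ge\tfrac12\max(\cos^2\Lambda t,\cos^2\vartheta).$$

If $|x-7/8|\ge0.05$, then $|\cos\vartheta|\ge0.1/3.75$. Otherwise $0.57<\Lambda<0.89$ for either direction of the quench. For $3\le t\le3.3$ this gives $1.7<\Lambda t<3$, so $|\cos\Lambda t|>0.12$. In all cases $|f|>0.018$.

Disorder changes each $\mathcal H_i$ by at most $\eta=5\times10^{-4}$ in norm, and the gaps remain above $0.49$. The representation $\operatorname{sgn}\mathcal H=\pi^{-1}\,\mathrm{p.v.}\!\int(\mathcal H-iE)^{-1}dE$ shows that $u$ changes by at most $\eta/0.49$. By Eq. (4) and Duhamel's formula, $K$ changes by at most

$$\frac{t\eta}{\sqrt2}+\frac{\eta}{0.49}<0.003 .$$

Its smallest singular value therefore exceeds $0.015$. ∎

## REFERENCES

[1] M. V. Berry, Proc. R. Soc. Lond. A **392**, 45 (1984).

[2] J. Samuel and R. Bhandari, Phys. Rev. Lett. **60**, 2339 (1988).

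[3] M. Heyl, A. Polkovnikov, and S. Kehrein, Phys. Rev. Lett. **110**, 135704 (2013).

[4] S. Vajna and B. Dóra, Phys. Rev. B **91**, 155127 (2015).

[5] J. C. Budich and M. Heyl, Phys. Rev. B **93**, 085416 (2016).

[6] K. Cao, S. Yang, Y. Hu, and G. Yang, arXiv:2211.15976.

[7] K. Cao, W. Li, M. Zhong, and P. Tong, Phys. Rev. B **102**, 014207 (2020).

[8] C. B. Mendl and J. C. Budich, Phys. Rev. B **100**, 224307 (2019).

[9] T. I. Vanhala and T. Ojanen, arXiv:2209.10895.

[10] J. A. Hoyos, R. F. P. Costa, and J. C. Xavier, Phys. Rev. B **106**, L140201 (2022).

[11] D. Trapin, J. C. Halimeh, and M. Heyl, arXiv:2005.06481.

[12] N. Sedlmayr and J. Sirker, arXiv:2611.19328.

[13] S. Lin, Y. Zhu, and S. Chen, arXiv:2612.50679.

[14] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[15] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).

[16] T. Haque, arXiv:2604.11420.

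[17] P. Pfeuty, Phys. Lett. A **72**, 245 (1979).

[18] S. Lin, X. Feng, X. Tian, and S. Chen, arXiv:2607.03438.

[19] E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. **16**, 407 (1961).

[20] C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7**, 1 (1970).

[21] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, Berlin, 1983).
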